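\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\K}{\mathbb K}\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\begin{center}\LARGE\bf Contractions of Five-Dimensional Lie Algebras\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
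\end{center}

\begin{abstract}\noindent
All contractions of five-dimensional Lie algebras are determined over both the real and the complex field, including all singular values of parameters. The algebras are arranged in a few series adapted to limit processes, which permits a proof without computer calculations. The levels of all five-dimensional Lie algebras are found. It is also shown that in dimension five the inertia of modified Killing forms no longer accounts for the difference between real and complex contractions.
\end{abstract}

\section{Introduction}

Contractions of Lie algebras go back to Segal~\cite{Se} and to In\"on\"u and Wigner~\cite{IW}. A basic problem of the theory is to find, in a fixed dimension, all pairs of algebras connected by a contraction. Real three-dimensional algebras were treated by Weimar-Woods~\cite{WW} and Lauret~\cite{La}, and complex four-dimensional ones by Burde and Steinhoff~\cite{BS}. Nesterenko and Popovych~\cite{NP} solved the problem over both fields in all dimensions up to four and named dimension five as the next case.

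To our knowledge, only parts of the five-dimensional problem have been solved. The irreducible components of the variety of complex algebras are known~\cite{CD,KN}. Contractions between complex nilpotent algebras were found by Grunewald and O'Halloran~\cite{GO}. Almost Abelian algebras were studied in any dimension in~\cite{Go,BC,KV}. Belti\c t\u a and Cahen~\cite{BC} considered, more generally, the real algebras with coadjoint orbits of dimension at most two, among which are $sl(2,\R)\oplus2A_1$ and $so(3)\oplus2A_1$. Complex algebras of level two were classified in~\cite{Kh,KV}, and the contraction $A_{5.38}\to2A_{2.1}\oplus A_1$ was analyzed in~\cite{Po}.

The purpose of this paper is to classify the contractions of all real and complex five-dimensional Lie algebras (Theorem~\ref{main}). Instead of testing criteria on pairs of algebras, we follow a nilpotent ideal through the limit process by the triangularization technique of~\cite{GO}. We also use normal forms of companion type, which keep their structure when eigenvalues collide or become nonreal. The known special cases are included in the proof to keep it self-contained.

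Section~\ref{defs} contains definitions and auxiliary statements. The algebras are described in Section~\ref{algs}. Their contractions are listed in Section~\ref{list}, and the list is justified in Section~\ref{proof}. Levels and other consequences are discussed in Section~\ref{levels}.

\section{Definitions and necessary contraction criteria}\label{defs}

Throughout, $\K=\R$ or $\K=\CC$, and $A_{n.j}$ refers to Mubarakzyanov's numeration~\cite{Mu,NP}. Scalars are identified with scalar matrices.

We call $\g_0$ a \emph{contraction} of $\g$ and write $\g\to\g_0$ if the structure constants of $\g$ in some sequence of bases converge to structure constants of $\g_0$. The contraction is \emph{proper} if $\g_0\not\simeq\g$. Since orbits are semialgebraic, curve selection and semialgebraic choice~\cite[Ch.~6]{vD} allow one to replace the sequence by a continuous family. Thus these are exactly the one-parametric continuous contractions of~\cite{NP}.

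The relation $\to$ is transitive, and the contractions of $\g$ form a closed set. Hence if $\g$ contracts to a dense set of members of a continuous family, it contracts to all of them. We refer to this as \emph{continuity}.

We use the following criteria from~\cite[Theorem~1]{NP}. Contractions preserve solvability and nilpotency, do not increase $\dim[\g,\g]$ and do not decrease the dimension of the center. Proper contractions strictly increase $\dim\Der\g$. In addition, if $\g_0$ is generated by two elements then so is $\g$, since this condition is open.

\subsection{Limits of matrices}

We denote a matrix, up to similarity, by the lists of complex roots of its nonconstant invariant factors. The minimal polynomial comes first, and the lists are separated by bars. Thus $(a,b,c)$ is the \emph{cyclic} matrix (i.e., one having a cyclic vector) with eigenvalues $a,b,c$, whether or not they are distinct. The matrix $(a,c\,|\,a)$ has eigenvalues $a,a,c$ and a quadratic minimal polynomial. Over $\R$ each list must be stable under conjugation.

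Let $M^+$ be obtained from $M$ by appending $0$ to the first list. For $t\in\K$, multiply all roots of the invariant factors of $M$ by $t$, and let $M^{[t]}$ be the direct sum of the companion matrices of the resulting polynomials. It depends continuously on $t$, is similar to $tM$ for $t\ne0$, and is nilpotent for $t=0$. We write $M'\preceq M$ if
\[\rank(M'-\lambda)^j\le\rank(M-\lambda)^j\quad\text{for all }\lambda\in\CC,\ j\ge1.\]
By the Gerstenhaber--Hesselink theorem~\cite[\S6.2]{CM}, this means exactly that $M'$ lies in the closure of the similarity class of $M$. The same holds over $\R$: the degenerations of nilpotent matrices are realized by real matrices, and a primary component with nonreal eigenvalues can be regarded as a complex space. In particular, $M'\preceq M$ whenever $M$ is cyclic and has the same spectrum as $M'$.

\begin{lemma}\label{cone}
A matrix $M'$ is a limit of matrices similar to multiples of $M$ iff $M'\preceq M^{[t]}$ for some $t\in\K$.
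\end{lemma}

\begin{proof}
Sufficiency follows from continuity of $M^{[t]}$. Let $t_iM_i\to M'$ with $M_i$ similar to $M$. If $M$ is nilpotent then $M'\preceq M$. Otherwise the $t_i$ are bounded, and we may assume that $t_i\to t$. For $t\ne0$ we get $M'\preceq tM$. For $t=0$ the matrix $M'$ is nilpotent. The sum of the degrees of the first $j$ invariant factors is the maximal dimension of an invariant subspace generated by $j$ vectors, so it does not increase in the limit. Hence the Jordan partition of $M'$ is dominated by that of $M^{[0]}$, i.e., $M'\preceq M^{[0]}$.
\end{proof}

\subsection{Limits of ideals}

The next lemma comes from~\cite{GO}; see also~\cite[Lemma~2]{Po}.

\begin{lemma}\label{flag}
Every contraction of $\g$ is realized, up to isomorphism, by a sequence of bases adapted to any prescribed flag of subspaces of $\g$.
\end{lemma}

\begin{proof}
Factor the transition matrices as $B_iO_i$, where $B_i$ preserves the flag and $O_i$ is orthogonal or unitary. Pass to a subsequence along which $O_i$ converges, and use the matrices $B_i$.
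\end{proof}

For a derivation $D$ of a nilpotent algebra $\n$, let $(\n,D)$ be the algebra $\K x\ltimes\n$ with $\ad x|_\n=D$. It is unchanged, up to isomorphism, if $D$ is replaced by $tD+\ad y$ with $t\ne0$ and $y\in\n$. Recall that the \emph{weights} of a solvable algebra, i.e., the eigenvalues of its adjoint operators, are complex-valued linear forms whose common kernel is the nilradical.

\begin{lemma}\label{ideal}
Every contraction of $(\n,D)$ has the form $(\n_0,D_0)$, where $\n_0$ and $D_0$ are the limits of $\n$ and of derivations $t_iD+\ad y_i$, $t_i\neq0$, in a sequence of bases of $\n$ adapted to any prescribed flag. One may assume that, for some $t\in\{0,1\}$, the eigenvalues of these derivations on each quotient of $D$-invariant ideals tend to $t$ times those of $D$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{flag}, with $\n$ included in the flag. The last basis vector is $t_ix+y_i$. The weights vanish on $\n$, so the eigenvalues in question are $t_i$ times those of $D$. If $D$ is nilpotent, we are done. Otherwise the $t_i$ are bounded, and we pass to a convergent subsequence and rescale the last basis vector.
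\end{proof}

\section{Five-dimensional Lie algebras}\label{algs}

\subsection{Algebras with a nilpotent ideal of codimension one}

\textbf{Abelian ideal.} For a $4\times4$ matrix $D$ put $\fa(D)=(4A_1,D)$.

\medskip\noindent
\textbf{Ideal $A_{3.1}\oplus A_1$.} Let $\n=\langle p,q,w,z\rangle$ with $[p,q]=z$. For $a,b\in\CC$ with $a+b,\,ab\in\K$ and for $c\in\K$, define $\fh^{mk}(a,b;c)=(\n,D)$ by
\[Dw=cw+kz,\qquad Dz=(a+b)z,\]
\[
\begin{array}{llll}
m=3:&Dp=q,&Dq=-ab\,p+(a+b)q+w,&\\
m=2:&Dp=q,&Dq=-ab\,p+(a+b)q,&\text{defined if }c\in\{a,b\},\\
m=1:&Dp=ap,&Dq=aq+w,&\text{defined if }a=b,\\
m=0:&Dp=ap,&Dq=aq,&\text{defined if }a=b=c.
\end{array}
\]
Here $k\in\{0,1\}$, and $k=0$ is allowed only if $c=a+b$.

These data have an invariant meaning. Any derivation of $\n$ induces operators $A$ on $\n/\langle w,z\rangle$, $M$ on $\n/\langle z\rangle$ and $Z$ on $\langle w,z\rangle$. Let $a,b$ be the eigenvalues of $A$ and let $c$ be the third eigenvalue of $M$. Put
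\begin{itemize}\itemsep=0pt
\item $m=0$ if $M$ is scalar, and $m=1$ if $A$ is scalar but $M$ is not;
\item $m=2$ if $A$ is not scalar and $M$ is not cyclic, and $m=3$ if $M$ is cyclic;
\item $k=0$ if $Z$ is scalar, and $k=1$ otherwise.
\end{itemize}

\begin{lemma}\label{hform}
A derivation with these data defines the algebra $\fh^{mk}(a,b;c)$. In particular, a cyclic derivation defines $\fh^{31}(a,b;c)$.
\end{lemma}

\begin{proof}
First choose $p,q,w$ modulo $z$. For $m=3$ take a cyclic vector $p$ of $M$ and put $q=Mp$, $w=(M-a)(M-b)p$. For $m=2$ we have $(M-a)(M-b)=0$; take $p$ projecting to a cyclic vector of $A$ and put $q=Mp$. For $m=1$ the image of $M-a$ is $\K w$; complete $w$ to a basis with $(M-a)p=0$ and $(M-a)q=w$. For $m=0$ any choice works.

Put $z=[p,q]$. Then $Dz=(a+b)z$ and $Dw=cw+\psi z$. If $Z$ is not scalar, we can make $\psi\ne0$ by adding a multiple of $z$ to $w$. Multiplying $p,q,w$ by $\psi$ and $z$ by $\psi^2$ then gives $\psi=1$. Finally, an inner derivation removes the $z$-components of $Dp$ and $Dq$.
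\end{proof}

Over either field there are nine nilpotent algebras~\cite{Mu,GO}. With $\fh^{mk}_0=\fh^{mk}(0,0;0)$, they are
\begin{gather*}
5A_1,\qquad A_{3.1}\oplus2A_1\simeq\fa(0,0|0|0)\simeq\fh^{00}_0,\qquad A_{5.1}\simeq\fa(0,0|0,0)\simeq\fh^{10}_0,\\
A_{4.1}\oplus A_1\simeq\fa(0,0,0|0)\simeq\fh^{20}_0,\qquad A_{5.2}\simeq\fa(0,0,0,0),\qquad A_{5.3}\simeq\fh^{30}_0,\\
A_{5.4}\simeq\fh^{01}_0,\qquad A_{5.5}\simeq\fh^{11}_0\simeq\fh^{21}_0,\qquad A_{5.6}\simeq\fh^{31}_0.
\end{gather*}

\noindent
\textbf{Ideal $A_{4.1}$.} Let $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. Modulo inner derivations, any derivation has the form
\[De_1=ae_1+\sigma e_2,\quad De_2=be_2+\tau e_4,\quad De_3=(a+b)e_3,\quad De_4=(2a+b)e_4.\]
Replacing $e_1$ by $e_1+se_2$ adds $(b-a)s$ to $\sigma$, and replacing $e_2$ by $e_2+se_4$ adds $2as$ to $\tau$. After scaling, the nonnilpotent algebras are therefore
\begin{gather*}
\ff(a,b)\colon\ \sigma=\tau=0,\ (a,b)\ne(0,0);\qquad \ff'\colon\ a=b=\sigma=1,\ \tau=0;\\
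\ff^\pm\colon\ a=\sigma=0,\ b=1,\ \tau=\pm1.
\end{gather*}
For $\ff^\pm$ we have $D=1+\tau(\ad e_1)^2$ on the characteristic ideal $I=\langle e_2,e_3,e_4\rangle$. There $D$ is determined up to adding a multiple of $\ad e_1$, and $\ad e_1$ up to a factor. Hence $\ff^+\simeq\ff^-$ over $\CC$ but not over $\R$.

\subsection{Other algebras}

For commuting operators $X,Y$ on $\K^3$ and $v\in\K^3$, let $(X,Y,v)$ be the algebra $\langle x,y\rangle+\K^3$ in which $\K^3$ is an Abelian ideal, $x$ and $y$ act on it by $X$ and $Y$, and $[x,y]=v$. The vector $v$ can be rescaled, and matters only modulo $\im X+\im Y$.

Below, $L$ is one of the associative algebras $\K^2$ and, over $\R$, also $\CC$. Similarly, $E$ is one of $\K^3$, $\K[\theta]/(\theta^2)\times\K$ and, over $\R$, also $\CC\times\R$. Their elements are identified with multiplication operators, so they have spectra and traces. We define four series.
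\begin{itemize}\itemsep=0pt
\item $\fp(M)=(1,M,0)$, where $M$ is not scalar. Note that $\fp(0,0,0)\simeq\ff(0,1)$ and $\fp(0,0|0)\simeq\fh^{20}(1,0;1)$.
\item $\fq(E,W)=(X,Y,1)$, where the ideal is $E$ and $X,Y$ is a basis of a plane $W\subset E$ containing neither $1$ nor nonzero nilpotent elements.
\item $\fr(L)=(L\ltimes L)\oplus A_1$, i.e., $2A_{2.1}\oplus A_1$ or $A_{4.10}\oplus A_1$.
\item $\fb(L)=L\ltimes A_{3.1}$, where $A_{3.1}=L\oplus\Lambda^2L$, and $L$ acts by multiplication on the first summand and by the trace on the second.
\end{itemize}
Finally, $\s$ denotes $sl(2,\K)$ or, over $\R$, also $so(3)$.

\begin{lemma}\label{class}
Every five-dimensional Lie algebra belongs to one of the series $\fa$, $\fh$, $\ff$, $\fp$, $\fq$, $\fr$, $\fb$, or is one of $\s\oplus A_{2.1}$, $\s\oplus2A_1$, $sl(2,\K)\ltimes\K^2$.
\end{lemma}

\begin{proof}
The unsolvable case follows from the Levi decomposition. In a solvable algebra only the weights on the nilradical $\n$ can be nonzero, so $5-\dim\n\le\dim\n$. It remains to consider $\dim\n=3$.

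Let $\n\simeq A_{3.1}$. The algebra acts on $\n/[\n,\n]$ by a plane of commuting operators without nonzero nilpotents, i.e., by some $L$. Take $x$ acting as $1$. The eigenspaces of $\ad x$ for the eigenvalues $0,1,2$ exhibit the algebra as $\fb(L)$.

Let $\n$ be Abelian. Then the algebra is $(X,Y,v)$, and $W=\langle X,Y\rangle$ is a plane without nonzero nilpotents. If $1\in W$, we get $\fp(M)$. Let $1\notin W$. A nonzero traceless element of $W$ has a simple eigenvalue in $\K$, so $\n$ splits as a $W$-module into $\K^2\oplus\K$. Commutative algebras of $2\times2$ matrices have dimension at most two. Hence $\K1\oplus W$ is one of the algebras $E$, and $\n$ is its regular module. If $WE=E$, we can take $v=1$. Otherwise $W$ is a maximal ideal. Then $E$ has no nonzero nilpotents, $E=L\times\K$ and $W=L$. Here $v$ reduces to $1$ or $0$, giving $\fq(E,W)$ or $\fr(L)$.
\end{proof}

For nonnilpotent algebras, the parameters of $\fa$, $\fh$ and $\ff$ are defined up to a common nonzero factor in $\K$, and the order of $a,b$ in $\fh$ is immaterial. The matrix $M$ in $\fp(M)$ is defined up to similarity and $M\mapsto s+tM$, $t\ne0$, and the pair $(E,W)$ up to isomorphism.

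The indecomposable nonnilpotent members of $\fa$, $\fh$ and $\ff$ are $A_{5.7}$--$A_{5.18}$, $A_{5.19}$--$A_{5.29}$ and $A_{5.30}$--$A_{5.32}$, respectively. The algebras $A_{5.33}$--$A_{5.39}$ lie in $\fp$, $\fq$ and $\fb$.

\section{One-parametric contractions in dimension five}\label{list}

\begin{theorem}\label{main}
Let $\g$ and $\g_0$ be nonisomorphic five-dimensional Lie algebras over $\R$ or $\CC$. Then $\g\to\g_0$ iff $\g_0$ is reached from $\g$ by a finite chain of the following contractions.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm\theenumi)}}
\item $\fa(D)\to\fa(D')$, where $D'\preceq D$ or $D'\preceq D^{[0]}$.

\item $\fh^{mk}(a,b;c)\to\fh^{m'k'}(ta,tb;tc)$ for $m'\le m$, $k'\le k$, $t\in\{0,1\}$, whenever the target is defined. Also $\fh^{mk}(a,b;c)\to\fa(D^\sharp)$, where
\[
\begin{array}{c|ccccc}
mk&31&30,\ 21,\ 20&11&10&01,\ 00\\\hline
D^\sharp&(a,b,c,a{+}b)&(a,b,a{+}b\,|\,c)&(a,c,2a\,|\,a)&(a,2a\,|\,a,2a)&(a,2a\,|\,a\,|\,a)
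\end{array}
\]

\item $\fp(M)\to\fp(M')$ for nonscalar $M'$ with $M'\preceq M$ or $M'\preceq M^{[0]}$, and $\fp(M)\to\fa\bigl((s+M^{[t]})^+\bigr)$ for $s,t\in\K$. This item includes the initial algebra $\ff(0,1)$.

\item Each of $\ff(a,b)$ with $a\notin\{0,b\}$, $\ff'$ and $\ff^\pm$ contracts to $\fh^{31}(a,b;2a+b)$ and to $\fh^{31}(a,a+b;b)$, with its own values of $a,b$. Also $\ff'\to\ff(1,1)$ and $\ff^\pm\to\ff(0,1)$.

\item $\ff(1,1)\to\fh^{11}(1,1;3)$ and $\ff(1,1)\to\fh^{21}(1,2;1)$.

\item $\fq(E,W)$ contracts to
\begin{itemize}\itemsep=0pt
\item $\fa(\lambda_1,\lambda_2,\lambda_3,0)$, where $(\lambda_1,\lambda_2,\lambda_3)$ is the spectrum of an element of $W$;
\item $\fh^{31}(a,0;c)$, where $(a,a,c)$ is the spectrum of a nonzero $x\in W$ with $\K[x]\ne E$;
\item $\fp(0,1|0)$ if $E$ has nonzero nilpotents;
\item $\fr(L)$ if $(E,W)\simeq(L\times\K,L)$.
\end{itemize}

\item $\fr(L)$ contracts to $\fh^{21}(1,0;0)$, to $\fa(a,b,0|0)$ for each spectrum $(a,b)$ of an element of $L$, and, if $L=\K^2$, to $\fh^{11}(0,0;1)$.

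\item $\fb(L)$ contracts to $\fq\bigl(L\times\K,\{(x,\tr x)\}\bigr)$, to $\ff(1,0)$, and to $\fh^{31}(a,b;0)$ for each spectrum $(a,b)$ of an element of $L$.

\item $\s\oplus A_{2.1}$ contracts to $\s\oplus2A_1$, to $\fq(L\times\K,\ker\tr_L\times\K)$, to $\fh^{31}(b,-b;c)$ with $b^2,c\in\K$, and to $\ff(1,-1)$. For $\s=so(3)$ only $L=\CC$ and $b^2\le0$ are allowed, and $\ff(1,-1)$ is omitted.

\item $\s\oplus2A_1\to\fh^{30}(b,-b;0)$ with $b^2\in\K$. For $\s=so(3)$ only $b^2\le0$ is allowed.

\item $sl(2,\K)\ltimes\K^2$ contracts to $\fh^{31}(2,-1;-2)$ and to $\fa(b,-b,2b,-2b)$ with $b^2\in\K$.
\end{enumerate}
\end{theorem}

\section{Justification of the list}\label{proof}

By Lemma~\ref{class}, the items cover all initial algebras. For each item we first construct the listed contractions. We then show that any proper contraction is either a listed target or a contraction of a listed target already treated.

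\subsection{Almost Abelian algebras and the series $\fh$}

\textbf{Item 1} follows at once from Lemmas~\ref{cone} and~\ref{ideal}; cf.~\cite{Go,BC,KV}.

\medskip\noindent
\textbf{Item 2.} By Lemma~\ref{hform}, $\fh^{mk}(ta,tb;tc)\simeq\fh^{mk}(a,b;c)$ for $t\ne0$. Letting $t\to0$ gives $\fh_0^{mk}$.

Suppose that the relevant target is defined. Lemma~\ref{hform} also shows that the following modifications preserve the algebra for $\varepsilon\ne0$, and we let $\varepsilon\to0$.
\begin{itemize}\itemsep=0pt
\item To lower $k$, put $Dw=cw+\varepsilon z$.
\item To lower $m$ from $3$ to $2$ or from $1$ to $0$, multiply the term $w$ in $Dq$ by $\varepsilon$.
\item To lower $m$ from $3$ to $1$, put $Dp=ap+\varepsilon q$, $Dq=aq+w$.
\item To lower $m$ from $2$ to $1$, where $a=b=c$, put $Dp=ap$, $Dq=aq+\varepsilon p+w$.
\end{itemize}
All other listed contractions inside $\fh$ are compositions of these.

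The derivations $D+\ad y$ are those obtained from $D$ by changing the $z$-components of $Dp$ and $Dq$. All of them are $\preceq D^\sharp$. Indeed, for $mk=31$ the matrix $D^\sharp$ is cyclic. For $mk=30,21,20$ the eigenvalue $c$, and for $mk=11$ the eigenvalue $a$, has geometric multiplicity at least two. For $mk=10$ they are annihilated by $(u-a)(u-2a)$, and for $m=0$ they differ from $a$ by operators of rank at most one.

The class $D^\sharp$ is attained: take $D$ itself for $mk=31,30,11$, add $z$ to $Dq$ for $m=2$, and add $z$ to $Dp$ otherwise. Multiplying a basis of $\n$ by $\varepsilon$ now gives the contraction to $\fa(D^\sharp)$.

Conversely, take $(\n_0,D_0)$ from Lemma~\ref{ideal}. The algebra $\n_0$ is nilpotent with center of dimension at least two, so it is Abelian or isomorphic to $\n$. In the first case the preceding bound gives $\fa(D^\sharp)\to\fa(D_0)$. In the second case the center and the derived algebra keep their dimensions and hence converge, and so do the induced operators $A,M,Z$. Being scalar and being noncyclic are closed conditions, so $m$ and $k$ cannot increase. Lemma~\ref{hform} completes the argument.

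\medskip
Items 1 and 2 have three consequences that will be used repeatedly.
\begin{itemize}\itemsep=0pt
\item[(N1)] $\fh^{31}(a,b;c)$ contracts to every nilpotent algebra, to every defined $\fh^{mk}(a,b;c)$, and to every $\fa(D)$ with spectrum $(a,b,c,a+b)$.
\item[(N2)] $A_{5.5}$ contracts to all nilpotent algebras except $A_{5.2}$, $A_{5.3}$, $A_{5.6}$. These three have two generators and three-dimensional derived algebras.
\item[(N3)] $A_{5.3}$ contracts to all nilpotent algebras whose center has dimension at least two.
\end{itemize}

\subsection{The series $\fp$ and $\ff$}

\textbf{Item 3.} The contractions to $\fp(M')$ follow from Lemma~\ref{cone}. For $X=s+M^{[t]}$, any $v$ and $\varepsilon\ne0$, we have $(X,\varepsilon,v)\simeq\fp(M^{[t]})$. Hence $\fp(M)\to(X,0,v)$. The vectors $v$ whose annihilator is the minimal polynomial of $X$ are dense. Each of them generates a direct summand of the $\K[X]$-module $\K^3$, so for them $(X,0,v)\simeq\fa(X^+)$.

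Conversely, we may assume $\tr M=0$. By Lemma~\ref{flag}, any contraction is $(X_0,Y_0,v_0)$, where $X_0=\lim(s_i+t_iM_i)$, $Y_0=\lim(s_i'+t_i'M_i)$ and the $M_i$ are similar to $M$. The traceless parts of $X_0$ and $Y_0$ are linearly dependent. After a linear change of $x,y$, the operator $Y_0$ is scalar, and $X_0=s+M'$ with $M'\preceq M^{[t]}$ by Lemma~\ref{cone}. If $Y_0\ne0$ and $M'\ne0$, the limit is $\fp(M')$. Otherwise we can make $Y_0=0$. By the above density, $(X_0,0,v_0)$ is then a contraction of $\fa\bigl((s+M^{[t]})^+\bigr)$.

\medskip\noindent
\textbf{Item 4.} The last two contractions are obtained by letting $\sigma$ or $\tau$ tend to zero. For $a\ne0$ consider
\begin{gather*}
[e_1,e_2]=se_3+\frac{s'-s}a\,e_4,\qquad[e_1,e_3]=s'e_4,\\
De_1=ae_1+e_2,\quad De_2=be_2+e_3,\quad De_3=(a+b)e_3+e_4,\quad De_4=(2a+b)e_4.
\end{gather*}
For all $s,s'$ the operator $D$ is a cyclic derivation. For $ss'\ne0$ the resulting algebra is $\ff(a,b)$ if $a\ne b$, and $\ff'$ if $a=b$. By Lemma~\ref{hform}, the values $(s,s')=(1,0)$ and $(0,1)$ give $\fh^{31}(a,b;2a+b)$ and $\fh^{31}(a,a+b;b)$.

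For $\ff^\pm$ let $J$ be the nilpotent Jordan block of size three and put $Y=\varepsilon J+J^2$. Since $J=\varepsilon^{-1}Y-\varepsilon^{-3}Y^2$, the algebra $(1+J,Y,0)$ is $\ff^+$ for $\varepsilon<0$ and $\ff^-$ for $\varepsilon>0$. For $\varepsilon=0$ it is $\fh^{31}(0,1;1)$.

Conversely, apply Lemma~\ref{ideal} with the flag $\langle e_4\rangle\subset\langle e_3,e_4\rangle\subset I$. If $t=0$ or $\n_0$ is Abelian, use (N1). So let $t=1$.

If $\n_0\simeq A_{4.1}$, the limit belongs to the series $\ff$ and has the same $a,b$. The algebras $\ff^+$ and $\ff^-$ have equal $\dim\Der$, so a proper limit is one of those listed.

Let $\n_0\simeq A_{3.1}\oplus A_1$. Its center contains $e_4$ and lies in the three-dimensional Abelian ideal $I$. Hence the eigenvalues of $D_0$ modulo the center are $a$ and one of $b$, $a+b$. The limit is therefore $\fh^{mk}(a,b;2a+b)$ or $\fh^{mk}(a,a+b;b)$, and (N1) applies.

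\medskip\noindent
\textbf{Item 5.} Diagonal scalings remove either of the relations $[e_1,e_3]=e_4$ and $[e_1,e_2]=e_3$. This gives the two targets.

The algebra $\ff(1,1)$ has the quotient $A_{3.3}$, in which every subspace is a subalgebra. So neither it nor any of its contractions has two generators. This excludes $\ff'$, all $\fh^{3k}$ (generated by $x$ and $p$), and $\fa(D)$ with cyclic $D$. Every contraction of $\ff(1,1)$ is one of $\ff'$. The remaining proper ones are thus the two targets, $\fa(1,2,3|1)$, and the contractions of $A_{5.5}$, see (N2). The algebras $\fa(1,2,3|1)$ and $A_{5.5}$ are contractions of $\fh^{21}(1,2;1)$.

\subsection{The series $\fq$ and $\fr$}

\textbf{Item 6.} Let $\ell$ be the linear form on $E$ with $\ell(1)=1$ and $\ker\ell=W$. Call $x$ a \emph{generator} if $\K[x]=E$. This is a nonempty Zariski open condition, invariant under adding scalars, so generators are dense in $W$. On the other hand, a nontrivial idempotent $e$ gives the nonzero nongenerator $e-\ell(e)\in W$. Hence at least one algebra $\fh^{31}$ is listed.

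For a generator $x\in W$, the elements $x$ and $x^2-\ell(x^2)$ form a basis of $W$. Let $C$ be the companion matrix of the characteristic polynomial of $x$, with its standard cyclic vector $v$. Using the basis $1,x,x^2$ of $E$, we get
\[\fq(E,W)\simeq\bigl(C,\ \delta(C^2-\ell(x^2)),\ v\bigr),\qquad\delta\ne0.\]
By continuity, the right-hand side is a contraction of $\fq(E,W)$ for all $x\in W$ and all $\delta\in\K$. For $\delta=0$ it is $\fa(C^+)$.

A nonzero nongenerator $x\in W$ is not scalar. So it has spectrum $(a,a,c)$ and satisfies $(x-a)(x-c)=0$, whence $\ell(x^2)=-ac$. For $\delta=1$ we obtain an algebra isomorphic to $\bigl(C,(C-a)(C-c),v\bigr)$. The second operator is nilpotent of rank one, and $y$ is a cyclic vector for $\ad x$ on $\langle y\rangle+\K^3$. By Lemma~\ref{hform} this algebra is $\fh^{31}(a,0;c)$.

Replacing the basis vector $\theta$ of $E$ by $\theta/\varepsilon$ gives $\fp(0,1|0)$ in the limit. Letting $[x,y]$ tend to zero gives $\fr(L)$.

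Conversely, by Lemma~\ref{flag} any contraction is $(X_0,Y_0,v_0)$. Here $X_0$ and $Y_0$ are the limits of the matrices $X_i,Y_i$ of elements $x_i,y_i\in W$ in a sequence of bases of $E$. The spectral radius is a norm on $W$, so we may assume $x_i\to x$ and $y_i\to y$.

\emph{Case $x=y=0$.} The limit is nilpotent, and (N1) applies.

\emph{Case of independent $x,y$.} Then $1,x,y$ is a basis of $E$, so the matrices of all elements of $E$ converge. The limit is an $E$-module with the same composition factors as $E$. It is either regular or, when $E=\K[\theta]/(\theta^2)\times\K$, annihilated by $\theta$. In the first case the proof of Lemma~\ref{class} gives $\fq(E,W)$ or $\fr(L)$. In the second case we get $\fp(0,1|0)$.

\emph{Remaining case.} After a constant linear change, $x\ne0$ and $y=0$, so $Y_0$ is nilpotent. If $Y_0=0$, the limit is $\fa(D)$, where the spectrum of $D$ is that of $x$ together with $0$. It is a contraction of a listed algebra by item~1.

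Let $Y_0\ne0$. If $x$ were a generator, we would have $y_i=f_i(x_i)$ with polynomials $f_i\to0$ of degree at most two, whence $Y_0=0$. Thus $x$ is a nongenerator, with spectrum $(a,a,c)$.

Suppose that $\rank Y_0=2$. Then $1,Y_0,Y_0^2$ are independent. For large $i$, therefore, $X_i=f_i(Y_i)$ with convergent polynomials $f_i$ of degree at most two. So $x=\lim f_i(y_i)$ is scalar, which is impossible.

Hence $\rank Y_0=1$, and $\langle y\rangle+\K^3\simeq A_{3.1}\oplus A_1$ has center $\ker Y_0$. The operator $X_0$ has the same eigenvalue on $\K^3/\ker Y_0$ and on $\im Y_0\subset\ker Y_0$, so this eigenvalue is $a$. The limit is $\fh^{mk}(a,0;c)$, and (N1) applies.

\medskip\noindent
\textbf{Item 7.} Take a basis $1,u$ of the acting copy of $L$. The operator $\varepsilon u$ is similar to $u^{[\varepsilon]}$, which tends to a nilpotent Jordan block. This gives $\fh^{21}(1,0;0)$. A basis $x,\varepsilon y$ with generic $x$ gives $\fa(a,b,0|0)$, and continuity extends this to all $x\in L$. For $L=\K^2$, the contraction $A_{2.1}\oplus A_1\to A_{3.1}$ gives $A_{2.1}\oplus A_{3.1}\simeq\fh^{11}(0,0;1)$.

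Conversely, every contraction of $\fr(L)$ is one of $\fq(L\times\K,L)$ and has derived algebra of dimension at most two. An element of $L$ fails to generate $L\times\K$ iff it is scalar or noninvertible in $L$. By item~6, a proper contraction of $\fr(L)$ is thus a contraction of $\fa(a,b,0,0)$, of $\fh^{31}(1,0;0)$ or, for $L=\K^2$, of $\fh^{31}(0,0;1)$.

The bound on the derived algebra excludes all $\fh^{3k}$, leaving just the listed nonnilpotent members of $\fh$. For a nonnilpotent $\fa(D)$ it forces $\rank D\le2$, i.e., $D\preceq(a,b,0|0)$ for a spectrum $(a,b)$ from $L$. Nilpotent algebras are covered by (N2).

\subsection{The series $\fb$ and unsolvable algebras}

Suppose that a nonnilpotent algebra $(\n,D)$ has a non-Abelian ideal $\n$ and that $D$ has spectrum $(\lambda_1,\lambda_2,\lambda_3,0)$. Equating to zero one entry of $(a,b,c,a+b)$ or of $(a,b,a+b,2a+b)$, we see that it is a contraction of one of the following algebras with the same triple $(\lambda_1,\lambda_2,\lambda_3)$, up to order and a factor:
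\begin{equation}\label{zero}
\begin{array}{lll@{\qquad}ll}
\text{I}&\fh^{31}(a,b;0)&(a,b,a+b),&\ff(1,0)&(1,1,2),\\
\text{II}&\fh^{31}(b,-b;c)&(b,-b,c),&\ff(1,-1)&(1,1,-1),\\
\text{III}&\fh^{31}(a,0;c)&(a,a,c),&\ff(1,-2)&(1,-1,-2),\\
&&&\ff^\pm&(1,1,1).
\end{array}
\end{equation}
Within each of the types I--III, the triple determines the algebra. The triples belonging to two types are
\begin{gather*}
\text{I and II}\colon\ (b,-b,0),\ (1,-1,-2);\qquad\text{I and III}\colon\ (1,1,0),\ (1,1,2);\\
\text{II and III}\colon\ (0,0,1),\ (1,1,-1).
\end{gather*}
For the first triple of each pair, the two algebras coincide.

\medskip\noindent
\textbf{Item 8.} Replacing the central element $z$ of $A_{3.1}$ by $z/\varepsilon$ gives the listed algebra $\fq$. The first two constructions of item~7, applied to $\fb(L)$, give $\ff(1,0)$ and $\fh^{31}(a,b;0)$.

Conversely, apply Lemma~\ref{flag} to the nilradical. As in item~6, we may assume that the images in $L$ of the two remaining basis vectors tend to $x,y\in L$. The limit has a three-dimensional nilpotent ideal containing its derived algebra. A linear combination of the two remaining vectors acts on this ideal with eigenvalues $a,b,a+b$, where $(a,b)$ is the spectrum of the same combination of $x,y$.

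If $x,y$ are independent, this ideal is the nilradical. By the proof of Lemma~\ref{class}, the only algebras with these weights are $\fb(L)$ and the listed $\fq$.

Otherwise the limit is nilpotent, or has the form $(\n,D)$ with a triple of type~I. In view of (N1) and~\eqref{zero}, only the triples $(1,1,2)$ and $(1,-1,-2)$ give further candidates. The first gives $\ff(1,0)$ and its contraction $\fh^{31}(1,0;2)$. The second gives $\ff(1,-2)$ and $\fh^{31}(1,-1;-2)$; no other $\fh^{mk}(1,-1;-2)$ is defined. Both have four-dimensional derived algebras and are therefore excluded.

\medskip\noindent
\textbf{Item 9.} Clearly $\s\oplus A_{2.1}\to\s\oplus2A_1$. Write $A_{2.1}=\langle d,w\rangle$ with $[d,w]=w$. For each allowed $b\ne0$ there is $h\in\s$ such that $\ad h$ has eigenvalues $0,\pm b$ on $\s$. Choose a basis $p,q$ of $[h,\s]$ with $[p,q]=h$. The bases $h,\varepsilon p,\varepsilon q,d,w$ give the listed algebras $\fq$. The bases
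\begin{equation}\label{osc}
h+cd,\quad\varepsilon p,\quad\varepsilon q,\quad w,\quad\varepsilon^2h
\end{equation}
give $\fh^{31}(b,-b;c)$ for $c\notin\{0,\pm b\}$. Continuity yields all allowed $b,c$.

In $sl(2,\K)$ take $[h,e]=e$, $[h,f]=-f$, $[e,f]=h$, and put
\[x=h+d,\quad e_1=e+w,\quad e_2=\varepsilon f,\quad e_3=\varepsilon h,\quad e_4=-\varepsilon e.\]
The relations are those of $\ff(1,-1)$ together with $[e_2,e_3]=\varepsilon e_2$, $[e_2,e_4]=\varepsilon e_3$, $[e_3,e_4]=\varepsilon e_4$. This gives the last target.

Conversely, the characteristic polynomial of $\ad x$ is
\[u^2\bigl(u^2-Q(x)\bigr)\bigl(u-\alpha(x)\bigr),\qquad\alpha(x)=\tr\ad x,\quad 2Q(x)=\tr\bigl((\ad x)^2\bigr)-\alpha(x)^2.\]
This identity persists in any contraction $\g_0$, as does the inequality $Q\le0$ for $\s=so(3)$. The identity excludes $sl(2,\K)\ltimes\K^2$. If $\g_0$ is another unsolvable algebra, $Q$ keeps its rank three and hence, over $\R$, its inertia. So the Levi factor is again $\s$.

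Let $\g_0$ be solvable. Then the polynomial splits into linear factors, and the weights are $\beta,-\beta,\alpha,0,0$ with $\beta^2=Q$.

Suppose that $\alpha$ and $\beta$ are independent, so that the nilradical has dimension three. The series $\fp$ is excluded because no element has all three weights equal to $1$. The series $\fr$ is excluded because no weight on the nilradical vanishes, and $\fb$ because two weights are proportional. Thus $\g_0$ is the listed $\fq$, with $L=\CC$ if $Q\le0$.

Otherwise $\g_0$ is nilpotent, or has the form $(\n,D)$ with a triple of type~II and an allowed $b$. By (N1) and~\eqref{zero}, further candidates occur only for the triples $(1,1,-1)$ and $(1,-1,-2)$, neither of which is allowed for $so(3)$. The first gives $\ff(1,-1)$ and its contraction $\fh^{31}(1,0;-1)$. The second gives $\ff(1,-2)$ and its contraction $\fh^{31}(1,-2;0)$; no other $\fh^{mk}(1,-2;0)$ is defined. It suffices to exclude the latter algebra.

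The vector $w$ satisfies $[x,w]=\alpha(x)w$ for all $x$. By compactness of the projective space, $\g_0$ also contains a nonzero vector with this property. In $\fh^{31}(1,-2;0)$ such a vector would lie in the center of the nilradical and have eigenvalue $\tr D=-2$. But the eigenvalues of $D$ on this center are $0$ and $-1$.

\medskip\noindent
\textbf{Item 10.} Use the bases~\eqref{osc} with $c=1$ and central $d,w$, and then continuity.

Conversely, the argument of item~9 applies with $\alpha=0$. It shows that a proper contraction is nilpotent or is one of
\[\fh^{31}(b,-b;0),\quad\fh^{30}(b,-b;0),\quad\fa(b,-b,0,0),\quad\fa(b,-b,0|0)\]
with an allowed $b\ne0$. Its center has dimension at least two. This excludes the first and third algebras, and the fourth is a contraction of the second. Nilpotent algebras are covered by (N3).

\medskip\noindent
\textbf{Item 11.} Multiplying the root vector $f$ by $\varepsilon$ gives $\fh^{31}(2,-1;-2)$. For a nonzero semisimple $h\in sl(2,\K)$, multiplying a basis of $\im\ad h$ by $\varepsilon$ gives $\fa(b,-b,2b,-2b)$. The value $b=0$ follows by continuity.

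Conversely, in any contraction the characteristic polynomial of $\ad x$ is $u(u^2-Q(x))(u^2-4Q(x))$, where $10Q$ is the Killing form. If it is identically divisible by $u^2$, then $Q=0$ and the algebra is nilpotent. This excludes the other unsolvable algebras.

In a solvable limit $Q$ is the square of a weight. So the limit is nilpotent, and (N1) applies, or it is $(\n,D)$ with spectrum $(\lambda,-\lambda,2\lambda,-2\lambda)$, $\lambda\ne0$. An Abelian $\n$ gives a listed algebra. In the series $\ff$ a traceless $D$ has spectrum proportional to $(3,-4,-1,2)$, which is not of this form. For $\fh^{mk}(a,b;c)$, tracelessness gives $c=-2(a+b)$. After scaling, $a+b=1$, $c=-2$ and $\{a,b\}=\{2,-1\}$, which forces $mk=31$.

\medskip
Theorem~\ref{main} is proved.\qed

\section{Levels and comparison of the real and complex cases}\label{levels}

Following the arrows of Theorem~\ref{main} down to nilpotent algebras gives the first consequence.

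\begin{corollary}
The nilpotent contractions of a five-dimensional Lie algebra are exactly the contractions of a single nilpotent algebra. This algebra is
\begin{itemize}\itemsep=0pt
\item $\fa(D^{[0]})$ for $\fa(D)$, and $\fh_0^{mk}$ for $\fh^{mk}(a,b;c)$;
\item $A_{5.2}$ for $\fp(M)$ with cyclic $M$, and $A_{4.1}\oplus A_1$ for the other $\fp(M)$;
\item $A_{5.5}$ for $\ff(1,1)$ and $\fr(L)$, and $A_{5.3}$ for $\s\oplus2A_1$;
\item $A_{5.6}$ in all other cases.
\end{itemize}
\end{corollary}

The \emph{level} of an algebra~\cite{Go,NP} is the maximal length of a chain of proper contractions starting from it. The algebra $5A_1$ has level $0$. The level of any other algebra exceeds by one the maximal level of its proper contractions, so it can be read off successively from items 1--11.

\begin{corollary}
Over either field, the five-dimensional Lie algebras form nine levels. A nonnilpotent algebra $\fa(D)$ lies one level above $\fa(D^{[0]})$. The other algebras are distributed as follows, where $\fh^{mk}$ without parameters stands for the nonnilpotent members not mentioned separately.
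\begin{enumerate}\itemsep=0pt\setcounter{enumi}{-1}\renewcommand{\labelenumi}{{\rm\theenumi)}}
\item $5A_1$;
\item $A_{3.1}\oplus2A_1$;
\item $A_{5.1}$, $A_{5.4}$;
\item $A_{4.1}\oplus A_1$, $\fh^{01}$;
\item $A_{5.2}$, $A_{5.3}$, $A_{5.5}$, $\fh^{10}$;
\item $A_{5.6}$, $\fh^{11}$, $\fh^{20}$, $\fh^{21}$, $\fh^{30}$;
\item $\fh^{31}$, $\fh^{30}(1,0;1)$, $\fh^{21}(1,0;1)$, $\fh^{21}(1,1;1)$, $\ff(0,1)$, $\ff(1,1)$, $\fp(0,1|0)$, $\fr(L)$, $\s\oplus2A_1$;
\item $\fh^{31}(1,0;1)$, $\fh^{31}(1,1;1)$, $\ff(a,b)$ with $a\notin\{0,b\}$, $\ff'$, $\fp(M)$ with $M$ cyclic and having at least two distinct eigenvalues, $\fq(E,W)$ with semisimple $E$, $sl(2,\K)\ltimes\K^2$;
\item $\ff^\pm$, $\fq(E,W)$ with nonsemisimple $E$, $\fb(L)$, $\s\oplus A_{2.1}$.
\end{enumerate}
\end{corollary}

By~\cite[Theorem~1, Criterion~16]{NP}, a real contraction cannot increase the positive or negative index of any modified Killing form
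\[\tr(\ad x\,\ad y)+\gamma\tr(\ad x)\tr(\ad y),\qquad\gamma\in\R.\]
This was the only specifically real criterion needed in~\cite{NP}, where it was asked whether it separates the real and complex cases in every dimension. The answer is negative.

\begin{corollary}
There are real five-dimensional algebras $\g$ and $\g_0$ that satisfy this criterion and whose complexifications are connected by a proper contraction $\g\otimes\CC\to\g_0\otimes\CC$, although $\g$ does not contract to $\g_0$.
\end{corollary}

\begin{proof}
Take $\g=\fq(\CC\times\R,W)$ with $W=\{(\zeta,-2\operatorname{Re}\zeta)\}$, and $\g_0=\fa(1,2,-3,0)$. Both are unimodular, so all their modified Killing forms equal their Killing forms. The signatures of the latter are $(1,1)$ and $(1,0)$, and the criterion holds.

The complexification of $W$ is the plane of traceless elements of $\CC^3$. It contains $(1,2,-3)$, so item~6 gives a complex contraction. By the proof of the same item, a real contraction would require an element of $W$ with spectrum $(1,2,-3)$. But no element of $W$ has three distinct real eigenvalues.
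\end{proof}

\section{Conclusion}

Theorem~\ref{main} decides the existence of a contraction for every pair of real or complex five-dimensional Lie algebras. We have not determined which of these contractions can be realized as generalized In\"on\"u--Wigner contractions or by bounded matrices; by~\cite{Po}, the latter is not always possible. Dimension six is also not treated here. Lemmas~\ref{cone}--\ref{ideal} hold in any dimension, but in dimension six they must be applied to nine nilpotent ideals of codimension one instead of three.

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{BC} Belti\c t\u a D. and Cahen B., Contractions of Lie algebras with 2-dimensional generic coadjoint orbits, arXiv:1401.3272.
\bibitem{BS} Burde D. and Steinhoff C., Classification of orbit closures of 4-dimensional complex Lie algebras, \emph{J. Algebra} 214 (1999), 729--739.
\bibitem{CD} Carles R. and Diakit\'e Y., Sur les vari\'et\'es d'alg\`ebres de Lie de dimension $\le7$, \emph{J. Algebra} 91 (1984), 53--63.
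\bibitem{CM} Collingwood D.H. and McGovern W.M., \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem{vD} van den Dries L., \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{Go} Gorbatsevich V.V., On the level of some solvable Lie algebras, \emph{Siberian Math. J.} 39 (1998), 872--883.
\bibitem{GO} Grunewald F. and O'Halloran J., Varieties of nilpotent Lie algebras of dimension less than six, \emph{J. Algebra} 112 (1988), 315--325.
\bibitem{IW} In\"on\"u E. and Wigner E.P., On the contraction of groups and their representations, \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 510--524.
\bibitem{KV} Kaygorodov I. and Volkov Yu., Complete classification of algebras of level two, \emph{Moscow Math. J.} 19 (2019), 485--521.
\bibitem{Kh} Khudoyberdiyev A.Kh., The classification of algebras of level two, arXiv:1502.05813.
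\bibitem{KN} Kirillov A.A. and Neretin Yu.A., The variety $A_n$ of $n$-dimensional Lie algebra structures, \emph{Amer. Math. Soc. Transl.} 137 (1987), 21--30.
\bibitem{La} Lauret J., Degenerations of Lie algebras and geometry of Lie groups, \emph{Differential Geom. Appl.} 18 (2003), 177--194.
\bibitem{Mu} Mubarakzyanov G.M., The classification of the real structure of five-dimensional Lie algebras, \emph{Izv. Vys. Ucheb. Zaved. Matematika} (1963), no.~3, 99--106.
\bibitem{NP} Nesterenko M. and Popovych R., Contractions of low-dimensional Lie algebras, \emph{J. Math. Phys.} 47 (2006), 123515; arXiv:math-ph/0608018.
\bibitem{Po} Popovych D.R., Contractions with necessarily unbounded matrices, arXiv:1401.5456.
\bibitem{Se} Segal I.E., A class of operator algebras which are determined by groups, \emph{Duke Math. J.} 18 (1951), 221--265.
\bibitem{WW} Weimar-Woods E., The three-dimensional real Lie algebras and their contractions, \emph{J. Math. Phys.} 32 (1991), 2028--2033.
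\end{thebibliography}

\end{document}
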